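\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amsmath,mathrsfs,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cp}{C_{\varphi}}
\newcommand{\GH}{\mathscr{G}}
\newcommand{\Hp}{{\mathscr{H}}^p}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Lower bounds for approximation numbers]{Elementary lower bounds for approximation numbers of composition operators on $H^p$ spaces of Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi(s)=c_0s+\sum_{k\ge1}c_kk^{-s}$ be a nonconstant symbol of a bounded composition operator on the Hardy space $\Hp$ of Dirichlet series, $1\le p<\infty$. Bayart, Queff\'elec, and Seip proved that the $n$th approximation number of this operator is at least a constant times $\delta^n$, for some $0<\delta<1$, if $c_0=0$, and at least a constant times $(n\log n)^{-\Real c_1}$ if $c_0\ge1$. We give a short proof of these bounds and of their optimality, based on Cauchy's estimates and on averaging vertical translates. The proof is the same for all $p$. It also removes the logarithm, so that the second bound becomes $n^{-\Real c_1}$, which is the exact order for the symbols $c_0s+c_1$.
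\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Queff\'elec and Seip \cite{QS} found general limits to how fast the approximation numbers of a composition operator on the Hilbert space of Dirichlet series can decay. Bayart, Queff\'elec, and Seip \cite{BQS} sharpened these estimates and extended them to the spaces $\Hp$, $1\le p<\infty$. The aim of this note is to prove their theorem by elementary means.

As in \cite{BAY}, the space $\Hp$ is obtained by completing the Dirichlet polynomials in the norm
\[ \|f\|:=\Big(\lim_{T\to\infty}\frac1T\int_0^T|f(it)|^p\,dt\Big)^{1/p}. \]
We write $\C_\theta:=\{s:\Real s>\theta\}$ and $e_k(s):=k^{-s}$. The elements of $\Hp$ are Dirichlet series $f=\sum_k b_ke_k$ that define analytic functions on $\C_{1/2}$, and an analytic self-map $\varphi$ of $\C_{1/2}$ acts on them by $\Cp f:=f\circ\varphi$. The Gordon--Hedenmalm class $\GH$ \cite{GH} consists of the maps
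\[ \varphi(s)=c_0s+\psi(s),\qquad \psi(s)=\sum_{k=1}^\infty c_kk^{-s}, \]
in which $c_0\ge0$ is an integer, $\psi$ converges uniformly on $\C_\varepsilon$ for every $\varepsilon>0$, and on $\C_0$ we have $\Real\psi>1/2$ if $c_0=0$ and $\Real\psi\ge0$ if $c_0\ge1$. Its role is explained by the following result of Bayart \cite{BAY} (see \cite[Theorem 1.1]{BQS} for this formulation).

\begin{theorem}[Bayart]\label{bayart}
Let $1\le p<\infty$. Every symbol of a bounded composition operator on $\Hp$ lies in $\GH$. If $\varphi$ lies in $\GH$ and $c_0\ge1$, then $\|\Cp\|\le1$.
\end{theorem}

The $n$th approximation number of an operator $T$ is $a_n(T):=\inf\{\|T-R\|:\operatorname{rank}R<n\}$. We will prove \cite[Theorem 1.2]{BQS} in the following stronger form. The symbols $\ll$ and $\gg$ denote inequalities up to a positive constant independent of $n$.

\begin{theorem}\label{main}
Let $1\le p<\infty$, and let $\varphi(s)=c_0s+\sum_{k\ge1}c_kk^{-s}$ be a nonconstant symbol for which $\Cp$ is bounded on $\Hp$.
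\begin{itemize}
\item[(a)] If $c_0=0$, then there is $0<\delta<1$ such that $a_n(\Cp)\ge\delta^n/2$ for all $n\ge1$.
\item[(b)] If $c_0\ge1$, then for all $n\ge3$,
\begin{equation}\label{mainb}
a_n(\Cp)\ge\frac18\Big(\frac{5n-9}{2}\Big)^{-\Real c_1}\ge\frac18\,(n\log n)^{-\Real c_1}.
\end{equation}
Consequently $a_n(\Cp)\gg n^{-\Real c_1}$, and $\sum_n[a_n(\Cp)]^{1/\Real c_1}=\infty$ if $\Real c_1>0$.
\end{itemize}
The geometric rate in {\rm(a)} and the rate $n^{-\Real c_1}$ in {\rm(b)} are both attained.
\end{theorem}

Part (b) is stated in \cite{BQS} as $a_n(\Cp)\ge\delta_p(n\log n)^{-\Real c_1}$, with $\delta_p$ depending only on $p$. Thus we may take $\delta_p=1/8$. An inequality that is uniform in $\varphi$ has to be read for $n\ge3$: we have $n\log n<n$ for $n=1,2$, whereas the symbol $s+A$ has $a_n=n^{-A}$ for every $A>0$ (Theorem~\ref{optimal}).

Two proofs of part (a) are given in \cite{BQS}. One uses the spectrum of $\Cp$ and a Weyl inequality for Banach spaces, and the other uses interpolation by bounded Dirichlet series and the cotype of $(\Hp)^*$. We need only test $\Cp$ on polynomials in $2^{-s}$ and apply Cauchy's estimates. Bounding approximation numbers from below on the span of the powers of one function is a device that occurs, for the disc, in \cite[Lemma 3.6]{LLQR}.

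For part (b), the proof in \cite[Section 7]{BQS} that covers all $c_0\ge1$ tests $\Cp$ on the $e_k$ with $k$ prime, and appeals to the inequalities of Khintchin and Tchebycheff. Brevig and Perfekt \cite[Theorem 1.1]{BP} give a short version of it for $p=2$ and record the resulting bound as the best one known for general symbols. They improve on it when $\psi$ involves only a sparse set of primes. We keep the idea of \cite[Lemma 7.1]{BQS}, which is to project away all but the leading term of $\Cp e_k$, but we replace the primes by a block of consecutive integers in $[L,2L)$. No such integer divides another, and a smooth cut-off then suffices to isolate the leading terms. The cut-off, and the multiplier that restores the coefficients, are averages of vertical translates, as in Saksman's convolution formula \cite[Section 3.1]{BQS}. The same multiplier yields the matching upper bound, which in \cite{BQS} rests on the theorem that $(e_k)$ is a Schauder basis when $p>1$, and on a separate estimate for partial sums when $p=1$.

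The note is arranged as follows.
\begin{itemize}
\item Section 2 contains the few facts we need about approximation numbers and $\Hp$.
\item Section 3 proves the two lower bounds.
\item Section 4 shows that they are optimal.
\end{itemize}

\section{Preliminaries}

\subsection{Approximation numbers}
An operator of rank $<n$ annihilates a unit vector in every $n$-dimensional subspace $E$. This gives the usual comparison with Bernstein numbers:
\begin{equation}\label{test}
\text{if $\dim E=n$ and $\|f\|\le C\|Tf\|$ for all $f$ in $E$, then $a_n(T)\ge1/C$.}
\end{equation}

\subsection{Coefficients and invariance of the norm}
The $k$th coefficient of a Dirichlet polynomial $f$ is the mean value of $k^{it}f(it)$. By H\"older's inequality and density, every $f=\sum_kb_ke_k$ in $\Hp$ therefore satisfies
\begin{equation}\label{coeff}
|b_k|\le\|f\|\quad(k\ge1),\qquad\text{and hence}\qquad |f(s)|\le\zeta(2)\|f\|\le2\|f\|\quad(s\in\C_2).
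\end{equation}

By its definition, the norm of a Dirichlet polynomial $f(s)$ is equal to that of $f(s+it)$ for real $t$, and to that of $f(ds)$ for integers $d\ge1$. It is also equal to the norm of $f_\chi:=\sum_k\chi(k)b_ke_k$ when $\chi$ is completely multiplicative and unimodular, because $f_\chi$ is a limit of vertical translates of $f$ by Kronecker's theorem.

\subsection{Three averaging operators}

\begin{lemma}\label{avg}
Let $x>0$, $\gamma\ge0$, $h>0$, and let $d\ge1$ be an integer. The formulas
\[ P_{x,\gamma}\,e_k:=e^{-\gamma|\log(k/x)|}e_k,\qquad
F_{x,h}\,e_k:=\Big(1-\frac{|\log(k/x)|}{h}\Big)_+e_k,\qquad
Q_d\sum_kb_ke_k:=\sum_kb_{k^d}\,e_k \]
define contractions on $\Hp$.
\end{lemma}

\begin{proof}
It is enough to consider a Dirichlet polynomial $f=\sum_kb_ke_k$. By \eqref{coeff}, the continuous extensions will act on coefficients in the same way.

Both $e^{-\gamma|u|}$ and $(1-|u|/h)_+$ have the form $\widehat\mu(u)=\int_\RR e^{-itu}\,d\mu(t)$ for a probability measure $\mu$, namely the Poisson kernel (a point mass if $\gamma=0$) and the Fej\'er kernel. Now
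\[ \sum_k\widehat\mu\big(\log(k/x)\big)\,b_kk^{-s}=\int_\RR x^{it}f(s+it)\,d\mu(t) \]
is an average of functions of norm $\|f\|$. This settles the first two cases.

For the third, choose the values of $\chi$ at the primes independently and uniformly among the $d$th roots of unity. The mean of $\chi(k)$ is $1$ if $k$ is a $d$th power and $0$ otherwise. So $(Q_df)(ds)$ is the mean of $f_\chi(s)$, and $\|Q_df\|\le\|f\|$.
\end{proof}

If $g$ is in the span of $e_1,\dots,e_N$ and $\gamma=\Real c\ge0$, then $P_{N,\gamma}$ maps $g(s+c)$ to $N^{-\gamma}g(s+i\Imag c)$. We thus obtain the Bernstein-type inequality
\begin{equation}\label{bern}
\|g\|\le N^{\Real c}\,\|g(\cdot+c)\|.
\end{equation}

\section{Proof of the lower bounds}

\subsection*{Part (a)}
The function $2^{-\varphi}$ is analytic, nonconstant, and of modulus less than $1$ on $\C_2$. By the open mapping theorem, its range on $\C_2$ contains a disc $\{z:|z-w|\le r\}$ with $|w|<1$ and $0<r<1$.

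Let $E$ be the $n$-dimensional space of functions $f(s)=q(2^{-s})$, where $q(z)=\sum_{k=0}^{n-1}d_k(z-w)^k$. Since $\Cp f=q(2^{-\varphi})$, it follows from \eqref{coeff} that $|q|\le2\|\Cp f\|$ on our disc. Cauchy's estimates give $|d_k|\le2r^{-k}\|\Cp f\|$, and so
\[ \|f\|\le\max_{|z|=1}|q(z)|\le\sum_{k=0}^{n-1}2^k|d_k|\le2\Big(\frac2r\Big)^n\|\Cp f\|. \]
By \eqref{test}, part (a) holds with $\delta=r/2$. \qed

\subsection*{Part (b)}
Expanding the exponential in a half-plane where $\psi$ converges absolutely, as in \cite{GH}, we get
\begin{equation}\label{expand}
\Cp e_k=k^{-c_1}k^{-c_0s}\exp\Big(-\log k\sum_{m\ge2}c_mm^{-s}\Big)
=k^{-c_1}e_{k^{c_0}}+\sum_{m\ge2}\alpha_{k,m}\,e_{mk^{c_0}}
\end{equation}
for certain numbers $\alpha_{k,m}$. Set $\gamma:=\Real c_1$. By \eqref{coeff}, $k^{-\gamma}\le\|\Cp\|$ for every $k$, so $\gamma\ge0$.

Given $n\ge3$, put $L:=\lceil3(n-2)/2\rceil$ and $N:=L+n-2$. Then
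\[ L\ge2,\qquad N\le5L/3,\qquad N\le(5n-9)/2. \]
Let $E$ be the $n$-dimensional space of functions $f=b_1+g$ with $g=\sum_{k=L}^Nb_ke_k$. If $mk^{c_0}=j^{c_0}$ with $m\ge2$, then $j$ is a proper multiple of $k$, and hence $j\ge2k$. Therefore \eqref{expand} shows that
\begin{equation}\label{gap}
Q_{c_0}\Cp f=b_1+g(\cdot+c_1)+\sum_{j\ge2L}\beta_je_j
\end{equation}
for certain numbers $\beta_j$. To isolate the middle term, we use the de la Vall\'ee Poussin operator
\[ V:=\frac{hF_{L,h}-h'F_{L,h'}}{h-h'},\qquad h:=\log2,\quad h':=\log\frac53. \]
It fixes $e_k$ when $|\log(k/L)|\le h'$, and thus for $L\le k\le N$. It annihilates $e_k$ when $|\log(k/L)|\ge h$, and thus for $k=1$ and for $k\ge2L$. Hence $VQ_{c_0}\Cp f=g(\cdot+c_1)$. Lemma~\ref{avg} gives $\|V\|\le(h+h')/(h-h')<7$, so \eqref{bern} yields
\[ \|g\|\le N^\gamma\,\|VQ_{c_0}\Cp f\|\le7N^\gamma\|\Cp f\|. \]
Also $|b_1|\le\|\Cp f\|$, by \eqref{gap} and \eqref{coeff}. Thus $\|f\|\le8N^\gamma\|\Cp f\|$ on $E$, and \eqref{test} gives the first inequality in \eqref{mainb}.

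The second inequality holds because the minimum of $x\log x-5x/2$ over $x>0$ is $-e^{3/2}>-9/2$. Since $a_1\ge a_2\ge a_3$, we have $a_n(\Cp)\gg n^{-\gamma}$ for all $n\ge1$. If $\gamma>0$, then $[a_n(\Cp)]^{1/\gamma}\gg1/n$, and the series diverges. \qed

\section{Optimality of the lower bounds}

The last assertion of Theorem~\ref{main} follows from the next result, applied for instance to $2+2^{-s}$ and to $c_0s+A$. It contains \cite[Theorem 8.1]{BQS}, where the estimate in (b) carries an extra factor $\log n$ for $p=1$.

\begin{theorem}\label{optimal}
Let $1\le p<\infty$, and let $\varphi$ be in $\GH$.
\begin{itemize}
\item[(a)] If $c_0=0$ and $\varphi(\C_0)$ lies in a compact subset of $\C_{1/2}$, then $\Cp$ is bounded on $\Hp$, and $a_n(\Cp)\ll\rho^n$ for some $0<\rho<1$.
\item[(b)] If $c_0\ge1$ and $\varphi(\C_0)\subset\C_A$ with $A>0$, then $a_n(\Cp)\le n^{-A}$ for all $n\ge1$. Equality holds when $\varphi(s)=c_0s+A$.
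\end{itemize}
\end{theorem}

\subsection*{Proof of part (a)}
We truncate a Taylor series, as one does in the disc (cf.\ \cite[Theorem 2.1]{LLQR}). Two standard facts from \cite{BAY} are needed. First, $|f(s)|\le[\zeta(2\Real s)]^{1/p}\|f\|$ for $f$ in $\Hp$ and $s$ in $\C_{1/2}$, an estimate that goes back to Cole and Gamelin \cite{CG}. Second, a Dirichlet series that defines a bounded analytic function on $\C_0$ lies in $\Hp$, with norm at most the supremum of its modulus.

As $w\to+\infty$, the discs $|s-w|<w-1/2$ increase to $\C_{1/2}$. We may therefore choose $w$ and $0<r<R<w-1/2$ such that $|\varphi-w|\le r$ on $\C_0$. The two facts and Cauchy's estimates give
\[ \frac{|f^{(k)}(w)|}{k!}\le MR^{-k}\|f\|\qquad\text{and}\qquad\|(\varphi-w)^k\|\le r^k, \]
with $M$ independent of $f$ and $k$. So the expansion
\[ \Cp f=\sum_{k=0}^\infty\frac{f^{(k)}(w)}{k!}\,(\varphi-w)^k \]
represents $\Cp$ as a sum of operators of rank at most one and of norm at most $M(r/R)^k$. Removing the first $n-1$ of them, we get $a_n(\Cp)\le M\sum_{k\ge n-1}(r/R)^k\ll(r/R)^n$. \qed

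\subsection*{Proof of part (b)}
The translation $T_Af:=f(\cdot+A)$ is the contraction $P_{1,A}$. For $k\ge n$, both $T_A$ and $n^{-A}P_{n,A}$ map $e_k$ to $k^{-A}e_k$. Their difference thus has rank $<n$, and Lemma~\ref{avg} gives
\[ a_n(T_A)\le n^{-A}\|P_{n,A}\|\le n^{-A}. \]
This choice of approximant is the analogue of a classical one for analytic functions in the disc; see \cite{BAB} and \cite{PIN}.

If $\varphi(s)=c_0s+A$, then $\Cp$ is $T_A$ followed by the isometry $f(s)\mapsto f(c_0s)$, so $a_n(\Cp)\le n^{-A}$. The reverse inequality follows from \eqref{test} and \eqref{bern}, with $E$ the span of $e_1,\dots,e_n$.

For a general $\varphi$, we factor as in \cite[Section 8]{BQS}. Given $\varepsilon>0$, the harmonic function $\Real\psi$ is bounded on $\C_\varepsilon$ and exceeds $A-c_0\varepsilon$ on the boundary line, hence is at least $A-c_0\varepsilon$ on $\C_\varepsilon$. Letting $\varepsilon\to0$, we find that $\Real\psi\ge A$ on $\C_0$. So $\varphi-A$ is in $\GH$, and $C_{\varphi-A}$ is a contraction by Theorem~\ref{bayart}. Since $\Cp=C_{\varphi-A}T_A$, we conclude that $a_n(\Cp)\le a_n(T_A)\le n^{-A}$. \qed

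\begin{thebibliography}{9}

\bibitem{BAB} K. I. Babenko, \emph{Best approximations of a class of analytic functions}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{22} (1958), 631--640.

\bibitem{BAY} F. Bayart, \emph{Hardy spaces of Dirichlet series and their composition operators}, Monatsh. Math. \textbf{136} (2002), 203--236.

\bibitem{BQS} F. Bayart, H. Queff\'elec, and K. Seip, \emph{Approximation numbers of composition operators on $H^p$ spaces of Dirichlet series}, Ann. Inst. Fourier (Grenoble) \textbf{66} (2016), 551--588. Numbering as in arXiv:1406.0445.

\bibitem{BP} O. F. Brevig and K.-M. Perfekt, \emph{Orthogonal decomposition of composition operators on the $H^2$ space of Dirichlet series}, J. Funct. Anal. \textbf{282} (2022); arXiv:2108.12787.

\bibitem{CG} B. J. Cole and T. W. Gamelin, \emph{Representing measures and Hardy spaces for the infinite polydisk algebra}, Proc. London Math. Soc. (3) \textbf{53} (1986), 112--142.

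\bibitem{GH} J. Gordon and H. Hedenmalm, \emph{The composition operators on the space of Dirichlet series with square summable coefficients}, Michigan Math. J. \textbf{46} (1999), 313--329.

\bibitem{LLQR} P. Lef\`evre, D. Li, H. Queff\'elec, and L. Rodr\'{\i}guez-Piazza, \emph{Approximation numbers of composition operators on the Dirichlet space}, Ark. Mat. \textbf{53} (2015), 155--175. Numbering as in arXiv:1212.4366.

\bibitem{PIN} A. Pinkus, \emph{$n$-Widths in Approximation Theory}, Springer-Verlag, Berlin, 1985.

\bibitem{QS} H. Queff\'elec and K. Seip, \emph{Approximation numbers of composition operators on the $H^2$ space of Dirichlet series}, J. Funct. Anal. \textbf{268} (2015), 1612--1648.

\end{thebibliography}

\end{document}
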